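\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\mm{{\mathbf m}}
\def\al{{\mathrm{al}}}
\def\sn{{\mathrm{sn}}}
\def\cn{{\mathrm{cn}}}
\def\dn{{\mathrm{dn}}}
\def\ev{{\mathrm{ev}}}
\def\wt{\widetilde}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{lemma}[definition]{Lemma}

\begin{document}

\title[The $\al$ functions and the non-degenerate KN equation]
{The $\al$ functions of pairs of hyperelliptic curves: explicit solutions of the non-degenerate Krichever-Novikov equation}
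\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Matsutani recently showed that Weierstrass's hyperelliptic function $\al_{12}$ solves the Krichever-Novikov equation whose quartic has two double roots.
We remove this restriction on the quartic by using two curves.
If the branch sets of two hyperelliptic curves differ in four points, then a quotient of two Wronskians of products of their $\al$ functions solves the non-degenerate Krichever-Novikov equation determined by these four points.
Every non-degenerate equation is obtained in every genus $g$, and the solutions have in general $2g$ independent phases.
If singular curves are admitted, the same formula covers every non-zero quartic.
When the two curves coincide, the quotient is $\pm\al_{12}(u-\wt u)/\al_{12}(u+\wt u)$, and Matsutani's theorem follows.
For quartics with four distinct real roots we obtain real quasi-periodic solutions without poles, again in every genus.
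\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Weierstrass attached to each finite branch point $b_a$ of a hyperelliptic curve of genus $g$ the Abelian function $\al_a=\sqrt{(x_1-b_a)\cdots(x_g-b_a)}$, and to each pair of such points a function $\al_{ab}$ \cite{Wei54}.
For $g=1$ they give Jacobi's $\sn$, $\cn$ and $\dn$.
In the language of the Korteweg-de Vries (KdV) equation, the $\al_a$ are the band-edge eigenfunctions of a finite-gap potential, and the $\al_{ab}$ are their Wronskians.
Matsutani \cite[Theorem 5.12]{Mat26} recently proved that $\al_{12}$, $\al_2/\al_1$ and $1/\al_{12}$ solve the Krichever-Novikov (KN) equation \cite{KN80}
\begin{equation}
q_t=q_{sss}-\frac32\,\frac{q_{ss}^2-h(q)}{q_s},\qquad \deg h\le4,
\label{eq:KN}
\end{equation}
with $h(q)=(b_1-b_2)^2q^2$.

A M\"obius transformation $q\mapsto\hat q$ preserves the form of (\ref{eq:KN}) and replaces $h$ by $(d\hat q/dq)^2h$.
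Thus $h$ is a binary quartic, and the equation is called non-degenerate if its four roots in $\PP^1$ are distinct.
The degenerate equations, such as the one in \cite{Mat26} and the case $h=0$ treated in \cite{KP23}, are sent to the KdV equation by differential substitutions.
The non-degenerate equation admits no such substitution \cite{SSY83}, and its explicit solutions are harder to find.
It has Adler's B\"acklund transformation \cite{Adler98}, and D.~P.~Novikov \cite{Nov99} constructed its algebro-geometric solutions from Prym theta functions of double coverings of an elliptic curve.
The problems of placing these solutions and the $\al_{ab}$ solutions in one framework, and of finding real reductions, are posed in \cite[Section 6]{Mat26}.

\bigskip

In this paper we show that hyperelliptic $\al$ functions also solve the non-degenerate equation, provided that two curves are used together.
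In the principal case the curves have the same genus $g\ge1$,
\begin{equation}
\begin{split}
X&:\ y^2=(x-b_1)(x-b_2)(x-e_1)\cdots(x-e_{2g-1}),\\
\wt X&:\ \wt y^2=(x-c_1)(x-c_2)(x-e_1)\cdots(x-e_{2g-1}).
\end{split}
\label{eq:pair}
\end{equation}
Let $\phi$ be the column vector whose $j$-th entry is the product $\al_{e_j}(u)\,\wt\al_{e_j}(\wt u)$ of the $\al$ functions of $X$ and $\wt X$ at $e_j$.
With $D_\pm=\frac12(\partial_{u_g}\pm\partial_{\wt u_g})$ we put
\begin{equation}
q=\frac{\det(D_-^{g-2}\phi,\ldots,D_-\phi,\ \phi,\ D_+\phi,\ldots,D_+^{g}\phi)}
{\det(D_-^{g}\phi,\ldots,D_-\phi,\ \phi,\ D_+\phi,\ldots,D_+^{g-2}\phi)},
\label{eq:qintro}
\end{equation}
which means $D_+\phi/D_-\phi$ if $g=1$.
We prove the following statements.
\begin{enumerate}
\item[(i)] Along $\partial_s=D_+$ and an explicit constant vector field $\partial_t$, the function $q$ satisfies (\ref{eq:KN}) with
$$
h(q)=\tfrac1{16}\disc_x\bigl[(q+1)^2(x-c_1)(x-c_2)-(q-1)^2(x-b_1)(x-b_2)\bigr].
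$$
The construction extends to curves whose genera differ by one or two, and to singular curves (Theorem \ref{th:KN}).
\item[(ii)] Up to a M\"obius transformation, every non-degenerate KN equation arises from smooth curves (\ref{eq:pair}) of any prescribed genus, and every KN equation with $h\ne0$ arises from the general construction (Corollary \ref{cor:all}).
\item[(iii)] If $\wt X=X$, then $q=\pm\al_{12}(u-\wt u)/\al_{12}(u+\wt u)$ (Theorem \ref{th:add}).
So the main theorem of \cite{Mat26} is the case $c_a=b_a$ of (i).
\item[(iv)] For a fixed non-degenerate $h$ and very general $e_j$, the solution satisfies no autonomous algebraic differential equation in $s$ of order less than $2g$ (Proposition \ref{pr:phases}).
\item[(v)] For suitably ordered real branch points, $q$ is real, bounded, analytic and quasi-periodic on the whole $(s,t)$-plane.
Up to a real M\"obius transformation, this covers every real quartic with four distinct real roots (Theorem \ref{th:real}).
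\end{enumerate}

The existence of algebro-geometric solutions of the non-degenerate equation is due to \cite{Nov99}.
For smooth $X\ne\wt X$, the spectral curve behind (\ref{eq:qintro}) is a double covering of an elliptic curve, as in that paper, but it has an additional involution (Remark \ref{rmk:prym}).
What is new, to our knowledge, is the solution by hyperelliptic functions in every genus, together with (iii) and (v).
The function $q$ is rational in the coordinates of $S^gX\times S^g\wt X$, all constants are polynomials in the branch points, and one formula serves the degenerate and the non-degenerate equations.
This does not conflict with \cite{SSY83}, because (\ref{eq:qintro}) applies only to matching pairs of finite-gap potentials and its order grows with $g$.

Several of our tools are classical.
Determinants containing derivatives in two directions occur in Darboux's transformation theory of hyperbolic equations \cite{Darboux} and extend Crum's Wronskians \cite{Crum}.
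The reduction of finite-gap solutions by an automorphism of the spectral curve is described in \cite{BBEIM}; its prototype is Lamb's product solution of the sine-Gordon equation \cite{Lamb}.
The idea of deriving (\ref{eq:KN}) from a rank two problem over an elliptic curve is that of \cite{KN80}.
Here that problem takes the form of a pencil of skew forms on products of two eigenfunctions, and $h$ comes from the Pfaffian of the pencil.

The curves and their $\al$ functions are set up in Section \ref{sec2}.
We define $q$ in Section \ref{sec3} and prove (i) and (ii) in Section \ref{sec4}.
Statements (iii)--(v) are proved in Section \ref{sec5} and discussed in Section \ref{sec6}.
Appendix \ref{sec:g1} gives the formulas in genus one and two.

\section{Hyperelliptic curves $X$, $\wt X$ and their $\al$ functions}\label{sec2}

\subsection{One curve}
The material of this subsection is standard \cite{D, Mum84, GH}.
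Let $X$ be the curve $y^2=f(x)=x^{2g+1}+\lambda x^{2g}+\cdots$ with $g\ge1$.
Multiple roots of $f$ are allowed unless $X$ is said to be smooth.
For $g$ generic points $(x_i,y_i)\in X$, the forms $du_j=\sum_i x_i^{j-1}dx_i/(2y_i)$, $1\le j\le g$, define local coordinates on $S^gX$.
We put
$$
F(x)=\prod_{i=1}^g(x-x_i),\quad U=2\sum_{i=1}^gx_i+\lambda,\quad
\partial=\partial_{u_g},\quad
\partial_\bullet=\partial_{u_{g-1}}-\frac\lambda2\,\partial_{u_g},
$$
where $\partial_{u_0}=0$.
Inversion of the Vandermonde matrix gives Dubrovin's equations
\begin{equation}
\partial x_i=\frac{2y_i}{\prod_{j\ne i}(x_i-x_j)},\qquad
\partial_\bullet x_i=\Bigl(x_i-\frac U2\Bigr)\partial x_i .
\label{eq:Dub}
\end{equation}
The spectral variables $x,y$ are constants for these derivations.
The polynomial $V=\frac12\partial F$ satisfies $V(x_i)=-y_i$.
Hence $F$ and $V$ are coprime, and $W=(f-V^2)/F$ is a monic polynomial of degree $g+1$.
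Let
\begin{equation}
\chi=\frac{V+y}{F},\qquad
\chi_\bullet=\frac{\frac12\partial_\bullet F+(x-\frac12U)y}{F}.
\label{eq:chi}
\end{equation}

\begin{lemma}\label{lm:chi}
We have
$$
\partial\chi+\chi^2=x+U,\qquad
\chi_\bullet=(x-\tfrac12U)\chi+\tfrac14\partial U,\qquad
\partial_\bullet\chi=\partial\chi_\bullet .
$$
For $x=k^2$ and $y=\pm k^{2g+1}(1+O(k^{-2}))$, we have $\chi=\pm k+O(k^{-1})$ and $\chi_\bullet=\pm k^3+O(k^{-1})$.
\end{lemma}

\begin{proof}
Differentiating $V^2+FW=f$ gives $2V(\partial V+W)=-F\partial W$, so $F$ divides $\partial V+W$.
The two leading coefficients show that $\partial V+W=(x+U)F$, which is the first identity.
Next,
$$
\partial_\bullet F=(x-\tfrac12U)\partial F+\tfrac12(\partial U)F,
$$
because both sides have degree less than $g$ and agree at every $x_i$ by (\ref{eq:Dub}).
This gives the other two identities.
The expansions follow from $y/F=\pm(k+U/(2k)+O(k^{-3}))$.
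\end{proof}

Suppose that $X$ is smooth, with Jacobian $J_X$ and Abel map based at $\infty$.
For a root $b_a$ of $f$, the function $\al_a$ is meromorphic on $\CC^g$ and $\al_a(u)^2=(-1)^gF(b_a)$.
In particular it is even or odd.
Let $\omega_a$ be the half-period of $(b_a,0)$, and let $\omega_{12}=\omega_1+\omega_2$.
We shall use the following facts from \cite[Proposition 5.2 and Lemma 3.9]{Mat26}, in which $C_1,C_2$ are non-zero constants:
\begin{equation}
\begin{gathered}
\al_1\,\partial\al_2-\al_2\,\partial\al_1=(b_2-b_1)\al_{12},\\
\al_{12}(u+\omega_{12})=\frac{C_1}{\al_{12}(u)},\qquad
\al_{12}(u+\omega_1)=C_2\frac{\al_2(u)}{\al_1(u)} .
\end{gathered}
\label{eq:al12}
\end{equation}

\subsection{A pair of curves and its quartic}
Let $g\ge\wt g\ge1$, $d=g-\wt g\in\{0,1,2\}$ and $n=g+\wt g-1$.
Take monic polynomials $A,\wt A,R\in\CC[x]$ of degrees $2+d$, $2-d$, $n$, and set
$$
X:\ y^2=f=AR,\qquad \wt X:\ \wt y^2=\wt f=\wt AR .
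$$
A tilde marks the objects belonging to $\wt X$.
We assume throughout that
\begin{equation}
\mbox{either $A\wt A$ is not a square, or $A=\wt A$ and $X$ is smooth.}
\label{eq:H}
\end{equation}
This holds whenever both curves are smooth.

For $d=1,2$ let $P=x^d+\cdots$ be the polynomial part of the expansion of $(A/\wt A)^{1/2}$ at $x=\infty$; then $\deg(A-P^2\wt A)\le1$.
With a parameter $z$ we put
\begin{equation}
(\alpha,\wt\alpha)=
\begin{cases}
\bigl(\frac12(z-1),\ \frac12(z+1)\bigr),& d=0,\\[2pt]
\bigl(-\frac12(-1)^d,\ z+\frac12(-1)^dP\bigr),& d=1,2.
\end{cases}
\label{eq:alpha}
\end{equation}

\begin{definition}\label{def:h}
Let $\cQ(x,z)=(-1)^d(\wt\alpha^2\wt A-\alpha^2A)$ and $h(z)=\disc_x\cQ(x,z)$.
\end{definition}

In all three cases $\cQ$ has degree at most two in each variable, and
\begin{equation}
\cQ(x,z)=zx^2+(\kappa_2z^2+\kappa_1z+\kappa_0)x+\cQ(0,z)
\label{eq:kappa}
\end{equation}
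with constants $\kappa_i\in\CC$.

Let $K$ be the field of rational functions on $S^gX\times S^{\wt g}\wt X$.
It carries the commuting derivations
$$
D_\pm=\tfrac12(\partial\pm\wt\partial),\qquad
D_\bullet=\tfrac12(\partial_\bullet+\wt\partial_\bullet).
$$

\section{The function $q$ and its basic properties}\label{sec3}

\subsection{The definition}

\begin{definition}\label{def:q}
Let $\Phi(x)=(F(x)\wt F(x))^{1/2}$.
Let $\phi$ be the column of the $n$ functions $\partial_x^m\Phi(e)$, where $e$ is a root of $R$ and $m\ge0$ is less than its multiplicity.
For $i\ge0$ put $\phi^{\langle i\rangle}=D_+^i\phi$ and $\phi^{\langle-i\rangle}=D_-^i\phi$.
We define
$$
\tau_l=\det\bigl(\phi^{\langle l+1-\wt g\rangle},\phi^{\langle l+2-\wt g\rangle},\ldots,\phi^{\langle l+g-1\rangle}\bigr),
\qquad q=\frac{\tau_1}{\tau_{-1}} .
$$
\end{definition}

For smooth curves the entries of $\phi$ are constant multiples of $\al_e(u)\wt\al_e(\wt u)$, so this agrees with (\ref{eq:qintro}).
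Proposition \ref{pr:psi} below shows that $q$ is a well-defined non-zero element of $K$.

\subsection{The module of products of eigenfunctions}
Consider the algebra $\cR=K(x)[y,\wt y]/(y^2-f,\ \wt y^2-\wt f)$ and its free $K[x]$-submodule $\cM$ with the basis $1,\wt\chi,\chi,\chi\wt\chi$.
We introduce the operators
$$
\nabla_\pm=D_\pm+\tfrac12(\chi\pm\wt\chi),\qquad
\nabla_\bullet=D_\bullet+\tfrac12(\chi_\bullet+\wt\chi_\bullet).
$$
They are the derivations $D_\pm,D_\bullet$ conjugated by the product of the two Baker-Akhiezer functions.
They preserve $\cM$.
Indeed, by Lemma \ref{lm:chi}, $\partial+\chi$ sends $1,\chi$ to $\chi,\ x+U$, and $\partial_\bullet+\chi_\bullet$ sends them to $\chi_\bullet,\ (\partial+\chi)\chi_\bullet$.

The polynomials $F,\wt F$ are invertible modulo $R$, and $f\equiv\wt f\equiv0$.
So the substitution $y=\wt y=0$ defines a surjection $\cM\to K[x]/(R)$.
Let $\cN$ be its kernel.
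Choose $v,\wt v\in K[x]$ with $Fv\equiv V$ and $\wt F\wt v\equiv\wt V$ modulo $R$.
Then $\cN$ has the $K[x]$-basis
\begin{equation}
R,\qquad \wt\chi-\wt v,\qquad \chi-v,\qquad \chi\wt\chi-v\wt v .
\label{eq:basisN}
\end{equation}
For $a\in\cM$, let $\ev(a)$ be the column formed from $a\Phi|_{y=\wt y=0}$ in the way $\phi$ is formed from $\Phi$.
The kernel of $\ev$ is $\cN$, and (\ref{eq:chi}) gives
\begin{equation}
\ev(\nabla_\pm a)=D_\pm\ev(a),\qquad \ev(\nabla_\bullet a)=D_\bullet\ev(a).
\label{eq:ev}
\end{equation}
Hence the three operators preserve $\cN$.

Let $\iota_\pm:\cR\to K((k^{-1}))$ be the expansions given by
$$
x=k^2,\qquad y=k^{2g+1}(1+O(k^{-2})),\qquad \wt y=\pm k^{2\wt g+1}(1+O(k^{-2})).
$$
By Lemma \ref{lm:chi} the operators act on these expansions as follows, up to multiplication by series which are $O(k^{-1})$:
\begin{equation}
\begin{array}{c|ccc}
 &\nabla_+&\nabla_-&\nabla_\bullet\\ \hline
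\iota_+& D_++k& D_-& D_\bullet+k^3\\
\iota_-& D_+& D_-+k& D_\bullet
\end{array}
\label{eq:table}
\end{equation}
We write $\cM(i,j)$ for the space of $a\in\cM$ with $\iota_+a=O(k^i)$ and $\iota_-a=O(k^j)$, and we put $\cN(i,j)=\cN\cap\cM(i,j)$.
For $i\ge0$ let $\mm_{\pm i}=\nabla_\pm^i1$.
Then $\ev(\mm_i)=\phi^{\langle i\rangle}$ for all $i\in\ZZ$.

\begin{lemma}\label{lm:orders}
\begin{enumerate}
\item For $i,j\ge0$, the elements $\mm_{-j},\ldots,\mm_i$ form a $K$-basis of $\cM(i,j)$.
\item If $0\ne a\in\cN(g,\wt g)$, then $\iota_+a$ and $\iota_-a$ are non-zero, and the sum of their degrees in $k$ is at least $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): By (\ref{eq:table}), for $i\ge1$,
\begin{equation}
\iota_\pm\mm_{\pm i}=k^i+O(k^{i-1}),\qquad \iota_\mp\mm_{\pm i}=O(k^{-1}).
\label{eq:mi}
\end{equation}
So the $\mm_i$ are linearly independent.
Give $x$ the weight two and $\chi,\wt\chi$ the weight one.
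The elements of $\cM$ of weight at most $L$ form a space of dimension $2L+1$.
It contains $\mm_{-L},\ldots,\mm_L$, because $\nabla_\pm$ raise the weight by at most one.
Hence the $\mm_i$ form a basis of $\cM$, and (\ref{eq:mi}) gives the claim.

(2): If $A\wt A$ is not a square, then $\cR$ is a field and $\iota_\pm$ are injective.
Otherwise $\wt X=X$ is smooth, and $\iota_\pm a$ are the expansions of the functions $a(x,y,\pm y)$ on $X$.
These are not both zero, and they agree at the $2g+1$ finite branch points.
Suppose that one of them is zero.
Then the other vanishes at all these points.
The finite poles of $\chi$ form the divisor
\begin{equation}
\cD=\sum_{i=1}^g(x_i,-y_i),
\label{eq:cD}
\end{equation}
whose Abel image is $-u$.
So the poles of the non-zero function are bounded by a divisor of degree $3g$ with Abel image $-u\mp\wt u$.
Dividing the function by $y$, we find an effective divisor of degree $g-1$ with the same image.
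This is impossible for generic $(u,\wt u)$.

Now let $i,j$ be the degrees of $\iota_+a,\iota_-a$, and let $L$ be large.
By (\ref{eq:table}), the elements $a$, $\nabla_+^ma$ $(1\le m\le L-i)$ and $\nabla_-^ma$ $(1\le m\le L-j)$ are linearly independent in $\cN(L,L)$.
This space has dimension $2L+1-n$.
Hence $i+j\ge n$.
\end{proof}

From now on we use the normalized expansions
$$
a_+=k^{-g}\iota_+a,\qquad a_-=k^{-\wt g}\iota_-a .
$$
A prime denotes $\nabla_+$ on elements of $\cN$, and $D_+$ on scalars in $K[x]$.

\begin{proposition}\label{pr:psi}
There are unique elements $\psi,\eta\in\cN$ such that
$$
\begin{aligned}
\psi_+&=1+O(k^{-1}),&\qquad \psi_-&=p\,k^{-1}+O(k^{-2}),\\
\eta_+&=r\,k^{-1}+O(k^{-2}),& \eta_-&=1+O(k^{-1})
\end{aligned}
$$
with some $p,r\in K$.
They have the following properties.
\begin{enumerate}
\item $p$, $r$, $\tau_0$ and $\tau_{\pm1}$ are non-zero, and $q=p/r$.
\item $\psi,\psi',\ldots,\psi^{(m)}$ form a $K$-basis of $\cN(g+m,\wt g-1)$ for $m\ge0$.
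\item $\nabla_+\eta=r\psi$ and $\nabla_-\psi=p\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lm:orders}\,(2), $\cN(g-1,\wt g-1)=0$.
So the $n$ elements $\mm_{1-\wt g},\ldots,\mm_{g-1}$ form a basis of $\cM/\cN$, and $\tau_0\ne0$.
We obtain $\psi$ and $\eta$ by adding uniquely determined combinations of these elements to $\mm_g$ and $\mm_{-\wt g}$.
By (\ref{eq:mi}), $p$ is the coefficient of $\mm_{1-\wt g}$ in $\psi$, and $r$ is the coefficient of $\mm_{g-1}$ in $\eta$.
They are non-zero by Lemma \ref{lm:orders}\,(2).
Cramer's rule for $\ev(\psi)=\ev(\eta)=0$ gives $\tau_1=(-1)^np\,\tau_0$ and $\tau_{-1}=(-1)^nr\,\tau_0$.
This proves (1).

For (2), subtract leading terms until the remainder lies in $\cN(g-1,\wt g-1)=0$.
By (\ref{eq:table}), $\nabla_+\eta-r\psi$ and $\nabla_-\psi-p\eta$ lie in the same space, which gives (3).
\end{proof}

\subsection{A pencil of skew forms}
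Let $a\mapsto a^*$ be the involution $(y,\wt y)\mapsto(-y,-\wt y)$ of $\cR$, and let $\Tr$ be the trace from $\cR$ to $K(x)$.
With (\ref{eq:alpha}) we write $Y(z)=\alpha y+\wt\alpha\wt y=zY_1+Y_2$.
For $Y\in KY_1+KY_2$ we define
$$
[a,b]_Y=\frac{(-1)^g}{2}\Tr\Bigl(\frac{F\wt F\,Y}{R\,y\wt y}\,a\,b^*\Bigr),
\qquad [a,b]_i=[a,b]_{Y_i}\quad(i=1,2).
$$

\begin{lemma}\label{lm:form}
\begin{enumerate}
\item $D_+[a,b]_i=[\nabla_+a,b]_i+[a,\nabla_+b]_i$, and likewise for $D_\bullet$ and $\nabla_\bullet$.
\item The forms are skew-symmetric, and on $\cN$ they take values in $K[x]$.
\item Let $z\in K$, let $a_1,\ldots,a_4\in\cN$, and let $\Delta\in K[x]$ be their determinant with respect to the basis (\ref{eq:basisN}).
The Pfaffian of $([a_i,a_j]_{Y(z)})$ is $4(-1)^d\Delta\,\cQ(x,z)$.
\item $[a,b]_i$ is the even part in $k$ of
$$
\mu_i^+\,a_+(k)\,b_+(-k)+\mu_i^-\,a_-(k)\,b_-(-k),
$$
where $\mu_1^+$ and $\mu_2^-$ are $k+O(k^{-1})$, and
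$$
\mu_1^-=\kappa_2k^{-1}+O(k^{-3}),\qquad \mu_2^+=\kappa_0k^{-1}+O(k^{-3}).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from $\chi+\chi^*=\partial\log F$, $\chi_\bullet+\chi_\bullet^*=\partial_\bullet\log F$ and their counterparts for $\wt X$.

(2): On the basis $1,\chi$, the pairing $Fab^*$ has the matrix $S+y\Lambda$, where
$$
S=\begin{pmatrix}F&V\\V&-W\end{pmatrix},\qquad
\Lambda=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
$$
For $c\in\cR$, the trace of $c/(y\wt y)$ is four times the coefficient of $y\wt y$ in $c$.
Hence $[\ ,\ ]_{Y(z)}$ has the matrix $2(-1)^g\,\Gamma/R$ on the basis $1,\wt\chi,\chi,\chi\wt\chi$, where $\Gamma=\alpha\,S\otimes\Lambda+\wt\alpha\,\Lambda\otimes\wt S$.
This matrix is skew-symmetric, with the entries
\begin{equation}
\begin{aligned}
\Gamma_{12}&=-\alpha F,&\quad \Gamma_{13}&=-\wt\alpha\wt F,&\quad \Gamma_{14}&=-\alpha V-\wt\alpha\wt V,\\
\Gamma_{34}&=\alpha W,& \Gamma_{24}&=\wt\alpha\wt W,& \Gamma_{23}&=\alpha V-\wt\alpha\wt V .
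\end{aligned}
\label{eq:Gamma}
\end{equation}
For $a=\sum_{i,j=0}^1a_{ij}\chi^i\wt\chi^j$ put $\hat a_j=a_{0j}+a_{1j}v$.
Then $a\in\cN$ means $\hat a_0\equiv-\wt v\hat a_1$ modulo $R$.
Since $S\equiv F\cdot{}^t(1,v)(1,v)$, the value of $S\otimes\Lambda$ on $a,b\in\cN$ is congruent to $F(\hat a_1\hat b_0-\hat a_0\hat b_1)\equiv0$.
The same argument applies to $\Lambda\otimes\wt S$.

(3): By (\ref{eq:Gamma}), the Pfaffian of $\Gamma$ is
$$
\Gamma_{12}\Gamma_{34}-\Gamma_{13}\Gamma_{24}+\Gamma_{14}\Gamma_{23}
=\wt\alpha^2\wt f-\alpha^2f=(-1)^dR\,\cQ .
$$
The determinant of $a_1,\ldots,a_4$ with respect to the basis of $\cM$ is $R\Delta$, and the claim follows.

(4): Half the trace of $c$ is the even part of $\iota_+c+\iota_-c$.
We have $\iota_\pm(F\wt F/(Ry\wt y))=\pm\vartheta\,k^{-2g-2\wt g}$ with an even series $\vartheta=1+O(k^{-2})$.
So the formula holds with the odd series
$$
\mu_i^+=\vartheta\,k^{-2\wt g}\,\iota_+Y_i,\qquad
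\mu_i^-=-(-1)^d\,\vartheta\,k^{-2g}\,\iota_-Y_i .
$$
Here $(Y_1,Y_2)=(\frac12(y+\wt y),\frac12(\wt y-y))$ if $d=0$, and $(Y_1,Y_2)=(\wt y,\frac12(-1)^d(P\wt y-y))$ if $d=1,2$.
Thus $\mu_1^+,\mu_2^-$ are $k+O(k^{-1})$, and $\mu_1^-,\mu_2^+$ are $O(k^{-1})$.
Finally,
$$
(z\mu_1^++\mu_2^+)(z\mu_1^-+\mu_2^-)=\vartheta^2x^{-n-1}R\,\cQ(x,z).
$$
Comparing the coefficients of $z^2$ and $z^0$ with (\ref{eq:kappa}) gives the leading terms of $\mu_1^-$ and $\mu_2^+$.
\end{proof}

\section{The differential identities of $q$ and the Krichever-Novikov equation}\label{sec4}

\subsection{Differential relations of $q$}
We write $[a,b]$ for the pair $([a,b]_1,[a,b]_2)$, and we put $B=[\eta,\psi]$ and $G=[\psi',\psi]$.
These are pairs of polynomials in $x=k^2$, so only non-negative powers of $k$ contribute in Lemma \ref{lm:form}\,(4).
Since $\psi'_+=k+O(1)$ and $\psi'_-=O(k^{-1})$, we get
\begin{equation}
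B=(r,\,-p),\qquad G=(x+\gamma,\ \kappa_0)
\label{eq:BG}
\end{equation}
with some $\gamma\in K$.
Lemma \ref{lm:form}\,(1) and $\eta'=r\psi$ then give
\begin{equation}
\begin{gathered}
[\psi'',\psi]=G',\qquad [\eta,\psi']=B',\qquad [\eta,\psi'']=B''+rG,\\
[\eta,\psi''']=B'''+r'G+2rG' .
\end{gathered}
\label{eq:brackets}
\end{equation}

\begin{proposition}\label{pr:rel}
Let $\rho=r'/r$ and $\Omega=q''+2\rho q'$.
Then
\begin{enumerate}
\item $\Omega=2q\gamma+\kappa_0-\kappa_1q-\kappa_2q^2$,
\item $\Omega^2-4qq'\gamma'=h(q)$,
\item $D_\bullet q=q'''+3\rho q''+\frac32(\rho'+\rho^2-\gamma+\kappa_2q)\,q'-3q\gamma'$.
\end{enumerate}
Moreover, $\eta,\psi,\psi',\psi''$ form a $K[x]$-basis of $\cN$.
\end{proposition}

\begin{proof}
For a pair $Z=(Z_1,Z_2)$ put $\langle Z\rangle=qZ_1+Z_2$, so that $\langle[a,b]\rangle=[a,b]_{Y(q)}$.
From (\ref{eq:BG}) and $p=qr$ we have
\begin{equation}
\begin{gathered}
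\langle B\rangle=0,\qquad \langle B'\rangle=-rq',\qquad \langle B''\rangle=-r\Omega,\qquad
\langle D_\bullet B\rangle=-rD_\bullet q,\\
\langle B'''\rangle=-(rq'''+3r'q''+3r''q'),\qquad \langle G'\rangle=q\gamma' .
\end{gathered}
\label{eq:bars}
\end{equation}
Put $H=\langle G\rangle=qx+q\gamma+\kappa_0$.

(1), (2): We apply Lemma \ref{lm:form}\,(3) with $z=q$ to $\eta,\psi,\psi',\psi''$.
The unknown entry $[\psi',\psi'']_{Y(q)}$ is multiplied by $\langle B\rangle=0$ in the Pfaffian.
By (\ref{eq:brackets}) and (\ref{eq:bars}) we obtain
$$
-r\bigl(H(H-\Omega)+qq'\gamma'\bigr)=4(-1)^d\Delta\,\cQ(x,q).
$$
The left-hand side and $\cQ(x,q)$ both have degree exactly two in $x$.
Hence $\Delta\in K^\times$, and the four elements form a basis.
The leading coefficients give
\begin{equation}
H(H-\Omega)+qq'\gamma'=q\,\cQ(x,q).
\label{eq:Pf}
\end{equation}
The coefficients of $x$ in (\ref{eq:Pf}) give (1), and the discriminants of the two sides give (2).

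(3): By (\ref{eq:table}) there is $\xi\in K$ with $\psi'_+/\psi_+=k+\xi/(2k)+O(k^{-2})$.
Then
$$
\frac{\psi''_+}{\psi_+}=k^2+\xi+O(k^{-1}),\quad
\frac{\psi'''_+}{\psi_+}=k^3+\frac32\xi k+O(1),\quad
\frac{(\nabla_\bullet\psi)_+}{\psi_+}=k^3+O(k^{-1}).
$$
The element $\Theta=\psi''-(x+\xi)\psi$ of $\cN$ therefore satisfies $\Theta_+=O(k^{-1})$ and $\Theta_-=-pk+O(1)$.
Lemma \ref{lm:form}\,(4) gives $[\eta,\Theta]_1=\kappa_2p$, while (\ref{eq:brackets}) gives $[\eta,\Theta]_1=r''+(\gamma-\xi)r$.
Hence
\begin{equation}
\xi=\rho'+\rho^2+\gamma-\kappa_2q .
\label{eq:xi}
\end{equation}
Both $(\nabla_\bullet\psi)_-$ and $(\nabla_\bullet\eta)_-$ are $O(k^{-1})$, the latter because $\eta_-$ has a constant leading coefficient.
By Proposition \ref{pr:psi}\,(2), there are $\nu_0,\nu_1,\nu_2\in K$ with
$$
\nabla_\bullet\psi=\psi'''-\tfrac32\xi\psi'+\nu_0\psi,\qquad
\nabla_\bullet\eta=r\psi''+\nu_1\psi'+\nu_2\psi .
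$$
Lemma \ref{lm:form}\,(1) and (\ref{eq:brackets}) now give
$$
D_\bullet B=B'''-\tfrac32\xi B'+\nu_0B+3rG'+(\nu_1+r')G .
$$
Only the last term contains $x$, so $\nu_1+r'=0$.
Applying $\langle\ \rangle$ and (\ref{eq:bars}), we get
$$
D_\bullet q=q'''+3\rho q''+3(\rho'+\rho^2)q'-\tfrac32\xi q'-3q\gamma' .
$$
Substitution of (\ref{eq:xi}) gives (3).
\end{proof}

\begin{lemma}\label{lm:nonconst}
The function $q'$ is not identically zero.
\end{lemma}

\begin{proof}
Suppose $q'=0$.
Then $\Omega=0$, and $\gamma'=0$ by Proposition \ref{pr:rel}\,(1).
So $H=q(x-x_0)$ with $x_0\in K$ and $x_0'=0$.
The form $[\ ,\ ]_{Y(q)}$ now obeys the Leibniz rule for $\nabla_+$.
Hence the submodule
$$
\{a\in\cN\ |\ \mbox{$x-x_0$ divides $[a,b]_{Y(q)}$ for all $b\in\cN$}\}
$$
is stable under $\nabla_+$.
It contains $\eta$, whose brackets with the basis $\eta,\psi,\psi',\psi''$ are $0,0,0,rH$.
So it contains $\psi=\eta'/r$, $\psi'$ and $\psi''$, and it equals $\cN$.

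Taking $b\in R\cM$, we see that the last three vectors in (\ref{eq:basisN}) lie in the kernel of $\Gamma$ at $x=x_0$, $z=q$.
A skew-symmetric matrix of rank at most one is zero.
Since $F,V$ are coprime, and so are $\wt F,\wt V$, (\ref{eq:Gamma}) gives $\alpha=\wt\alpha=0$ at this point.
This contradicts (\ref{eq:alpha}).
\end{proof}

\subsection{Elimination of $\rho$ and $\gamma$: the Krichever-Novikov equation}

\begin{theorem}\label{th:KN}
Assume (\ref{eq:H}), and let
$$
\partial_s=D_+,\qquad \partial_t=4D_\bullet+3\kappa_1D_+ .
$$
Then $q=\tau_1/\tau_{-1}$ satisfies $q_s\not\equiv0$ and
$$
q_t=q_{sss}-\frac32\,\frac{q_{ss}^2-h(q)}{q_s},\qquad h(z)=\disc_x\cQ(x,z).
$$
\end{theorem}

\begin{proof}
By Lemma \ref{lm:nonconst} we may divide by $q'$.
The definition of $\Omega$ gives
$$
\Omega'=q'''+2\rho q''+2\rho'q',\qquad
\frac{\Omega^2-(q'')^2}{q'}=4\rho q''+4\rho^2q' .
$$
So Proposition \ref{pr:rel}\,(3) can be written as
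$$
4D_\bullet q=q'''+3\Omega'+\frac32\,\frac{\Omega^2-(q'')^2}{q'}-6(\gamma-\kappa_2q)q'-12q\gamma' .
$$
By Proposition \ref{pr:rel}\,(1), $3\Omega'=6q\gamma'+6(\gamma-\kappa_2q)q'-3\kappa_1q'$.
Hence
$$
4D_\bullet q+3\kappa_1q'=q'''+\frac32\,\frac{\Omega^2-4qq'\gamma'-(q'')^2}{q'},
$$
and Proposition \ref{pr:rel}\,(2) completes the proof.
\end{proof}

The quartic $h$ does not depend on $R$.
Thus one equation is solved in all genera, and the roots of $R$ are free parameters of its solutions.

For $d=0$ we write $A=(x-b_1)(x-b_2)$, $\wt A=(x-c_1)(x-c_2)$ and
$$
\beta=b_2-b_1,\qquad \wt\beta=c_2-c_1,\qquad \delta=b_1+b_2-c_1-c_2 .
$$
In this case $\kappa_1=-\frac12(b_1+b_2+c_1+c_2)$.

\begin{corollary}\label{cor:all}
\begin{enumerate}
\item For $d=0$, the function $\zeta=(\tau_1+\tau_{-1})/(\tau_1-\tau_{-1})$ satisfies the KN equation with the quartic
\begin{equation}
\tfrac14\bigl(\wt\beta^2\zeta^4+(\delta^2-\beta^2-\wt\beta^2)\zeta^2+\beta^2\bigr).
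\label{eq:hzeta}
\end{equation}
It is non-degenerate if and only if $b_1,b_2,c_1,c_2$ are distinct.
\item For every $g\ge1$, every non-degenerate KN equation is solved by a M\"obius transform of the function $q$ of two smooth curves of genus $g$.
\item Every KN equation with $h\ne0$ is solved by a M\"obius transform of $q$ for suitable $A,\wt A$, with $\wt g\ge1$ arbitrary.
\end{enumerate}
\end{corollary}

\begin{proof}
(1): We have $\zeta=(q+1)/(q-1)$, $\cQ(x,q)=\frac14(q-1)^2(\zeta^2\wt A-A)$ and $(d\zeta/dq)^2=4(q-1)^{-4}$.
So the transformed quartic is $\frac14\disc_x(\zeta^2\wt A-A)$, which is (\ref{eq:hzeta}).
The criterion follows from
$$
(\delta^2-\beta^2-\wt\beta^2)^2-4\beta^2\wt\beta^2=16\prod_{i,j=1}^2(b_i-c_j).
$$

(2): Four distinct points of $\PP^1$ can be moved to the form $\pm\zeta_1,\pm\zeta_2$.
Since $\beta,\wt\beta,\delta$ are arbitrary, (\ref{eq:hzeta}) is an arbitrary even quartic.
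It remains to choose $R$ square-free and prime to $A\wt A$.

(3): Root multiplicities $(2,2)$ are obtained from $A=\wt A$, where $h=\beta^2q^2$.
A quartic with multiplicities $(2,1,1)$ or $(4)$ is equivalent to (\ref{eq:hzeta}) with $\wt\beta=0\ne\beta$, and then $A\wt A$ is not a square.
All quartics with multiplicities $(3,1)$ are equivalent.
One of them, $h=-4(q-1)^3$, is obtained from $d=2$ and $A=x^4+4x^3$, where $P=x^2+2x-2$.
\end{proof}

\begin{remark}\label{rmk:prym}
{\rm
(1) A direct computation gives $\disc_z\cQ=A\wt A$ for every $d$.
The two discriminants of a biquadratic polynomial have the same invariants $g_2,g_3$; see \cite{ABS09} for this classical fact.
Hence, if $A\wt A$ has simple roots, $h$ is M\"obius equivalent to $A\wt A$ itself.

(2) Let $X\ne\wt X$ be smooth, and let $C$ be the normalization of their fibre product over the $x$-line.
The group $(\ZZ/2)^2$ acts on $C$.
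The three intermediate quotients are $X$, $\wt X$ and the elliptic curve
$$
E:\ w^2=A\wt A,\qquad w=y\wt y/R .
$$
By \cite{KR89}, $J_C$ is isogenous to $E\times J_X\times J_{\wt X}$.
Thus $J_X\times J_{\wt X}$, on which $q$ lives, is isogenous to the Prym variety of $C\to E$.
For $A=\wt A$, the curve $E$ splits into the two rational curves $w=\pm A$, and $C$ splits into two copies of $X$.
}
\end{remark}

\section{The geometric properties of the solutions}\label{sec5}

In this section $d=0$ and both curves are smooth, as in (\ref{eq:pair}).
Then $q$ is a meromorphic function on $J=J_X\times J_{\wt X}$.
Each of the reflections $u\mapsto-u$ and $\wt u\mapsto-\wt u$ exchanges $D_+$ and $D_-$ up to sign, and so exchanges $\tau_1$ and $\tau_{-1}$ up to a common sign.
Therefore
\begin{equation}
q(-u,\wt u)=q(u,-\wt u)=1/q(u,\wt u).
\label{eq:refl}
\end{equation}

\subsection{Coinciding curves and the $\al_{12}$ function}

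\begin{theorem}\label{th:add}
If $\wt X=X$, then
$$
\frac{\tau_1}{\tau_{-1}}=\pm\frac{\al_{12}(u-\wt u)}{\al_{12}(u+\wt u)} .
$$
\end{theorem}

\begin{proof}
Let $F^\pm$, $\al_a^\pm$ and $\al_{12}^\pm$ denote $F$, $\al_a$ and $\al_{12}$ at the argument $u\pm\wt u+\omega_{12}$.
The function $\eta(x,y,y)$ on $X$ has its poles bounded by $\cD+\wt\cD+(g-1)\infty$, and it vanishes at the $2g-1$ points $(e_j,0)$.
The half-periods of all finite branch points add up to zero in $J_X$.
So the remaining $g$ zeros have the Abel image $-(u+\wt u+\omega_{12})$, and their $x$-coordinates are the roots of $F^+$.
Comparing divisors and leading coefficients, we get
$$
\eta(x,y,y)\,\eta(x,-y,-y)=(-1)^{g-1}r^2\,\frac{RF^+}{F\wt F} .
$$
In the same way,
$$
\psi(x,y,-y)\,\psi(x,-y,y)=(-1)^{g-1}p^2\,\frac{RF^-}{F\wt F} .
$$

For $a=1,2$, let $\eta_a$ and $\psi_a$ be the values of $\eta$ and $\psi$ at $x=b_a$, $y=\wt y=0$, multiplied by $\al_a(u)\al_a(\wt u)$.
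The two formulas give
$$
\eta_a^2=-R(b_a)(r\,\al_a^+)^2,\qquad \psi_a^2=-R(b_a)(p\,\al_a^-)^2 .
$$
As in (\ref{eq:ev}), Proposition \ref{pr:psi}\,(3) gives $D_+\eta_a=r\psi_a$ and $D_-\psi_a=p\eta_a$.
Hence there are signs $\epsilon_a$ with
$$
D_+(r\,\al_a^+)=\epsilon_a\,pr\,\al_a^-,\qquad
D_-(p\,\al_a^-)=\epsilon_a\,pr\,\al_a^+ .
$$
The derivation $D_\pm$ acts as $\partial$ on functions of $u\pm\wt u$.
We form the Wronskians of the pairs $r\,\al_1^+,r\,\al_2^+$ and $p\,\al_1^-,p\,\al_2^-$, and use (\ref{eq:al12}).
With $Z=\epsilon_2\al_1^+\al_2^--\epsilon_1\al_2^+\al_1^-$ the result is
$$
\beta\,\al_{12}^+=pZ,\qquad \beta\,\al_{12}^-=-\epsilon_1\epsilon_2\,rZ .
$$
Thus $p/r=\pm\al_{12}^+/\al_{12}^-$, and the second formula in (\ref{eq:al12}) gives the claim.
\end{proof}

\begin{remark}\label{rmk:Mat}
{\rm
For $\wt X=X$ we have $\cQ=zA$, $h=(b_1-b_2)^2z^2$ and $\kappa_1=-(b_1+b_2)$.
The fields $\partial_s$ and $\partial_t$ annihilate $u-\wt u$.
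On functions of $u+\wt u$ they act as $\partial_{u_g}$ and $4\partial_{u_{g-1}}-(2\lambda+3(b_1+b_2))\partial_{u_g}$.
So Theorem \ref{th:KN} says that $1/\al_{12}$ satisfies the equation of \cite[Theorem 5.12]{Mat26}.
The translations in (\ref{eq:al12}) give the same for $\al_{12}$ and $\al_2/\al_1$.
}
\end{remark}

\subsection{The number of phases}
As usual, ``very general'' means outside countably many proper analytic subsets.

\begin{proposition}\label{pr:phases}
Fix distinct $b_1,b_2,c_1,c_2$, and let $(e_1,\ldots,e_{2g-1})$ be very general.
Then every orbit of $\partial_s$ is Zariski dense in $J$, and the functions $q,q_s,\ldots,\partial_s^{2g-1}q$ are algebraically independent over $\CC$.
\end{proposition}

\begin{proof}
Each of $X$ and $\wt X$ is a very general hyperelliptic curve.
So its Jacobian has the endomorphism ring $\ZZ$ and is simple (see \cite{Zar00} for $g\ge2$).

The two Jacobians are not isogenous.
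Otherwise, by countability, a single isomorphism $H_1(X,\QQ)\to H_1(\wt X,\QQ)$ would respect the Hodge structures over the whole universal covering of the parameter space.
It would be unique up to a scalar, and so would intertwine the two monodromy representations up to scalars.
But a small loop of $e_1$ around $b_1$ acts trivially on $H_1(\wt X,\QQ)$ and by a non-trivial transvection on $H_1(X,\QQ)$.

Hence the two factors are the only non-zero proper Abelian subvarieties of $J$.
The field $D_+$ is tangent to neither, so its orbits are Zariski dense.

If $q$ were invariant under the translations by one factor, (\ref{eq:refl}) would give $q^2=1$, contrary to Lemma \ref{lm:nonconst}.
So only finitely many translations preserve $q$.
Suppose that $q$ is regular at two points of $J$ and that all $\partial_s^iq$ agree there.
By density, the difference of the points is such a translation.
By the Noetherian property it suffices to compare finitely many $\partial_s^iq$, and these define a generically finite map on $J$.
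So $\CC(q,q_s,q_{ss},\ldots)$ has transcendence degree $2g$.
A relation among the first $2g$ of these functions would, after repeated differentiation, make this degree smaller.
\end{proof}

\subsection{Real solutions without poles}
Assume that the branch points are real and
\begin{equation}
b_1<c_1<c_2<b_2<e_1<\cdots<e_{2g-1}.
\label{eq:order}
\end{equation}
Let $\wt\omega$ be the sum of the half-periods of $\wt X$ at the $g$ points $c_1,e_1,e_3,\ldots,e_{2g-3}$.
Let $T$ be the image of $\RR^g\times(\wt\omega+\RR^g)$ in $J$.
It is a component of the real locus of $J$.
So it is a compact torus of dimension $2g$, and the real flows of $\partial_s$ and $\partial_t$ preserve it.

\begin{theorem}\label{th:real}
\begin{enumerate}
\item The function $q$ is holomorphic, real and non-zero at every point of $T$.
Hence each point of $T$ gives a bounded, real-analytic, quasi-periodic function $q(s,t)$ on $\RR^2$ which satisfies
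$$
q_s(q_t-q_{sss})+\tfrac32q_{ss}^2=\tfrac32h(q).
$$
\item Every real binary quartic with four distinct real roots is equivalent, under a real M\"obius transformation, to the quartic $h$ of a configuration (\ref{eq:order}).
\end{enumerate}
\end{theorem}

\begin{proof}
(1): We first locate the divisor of $q$.
Let $\pi:C\to X$ and $\wt\pi:C\to\wt X$ be the double coverings of Remark \ref{rmk:prym}, and let $\infty_\pm\in C$ be the points given by $\iota_\pm$.
For $l=\pm1$ consider
$$
\cE_l=\pi^*\Bigl(\cD-\sum_j(e_j,0)\Bigr)+\wt\pi^*\wt\cD+(g-1+l)\infty_++(g-1-l)\infty_- ,
$$
with $\cD$ as in (\ref{eq:cD}).
This divisor has degree $2g$, and its class depends holomorphically on $(u,\wt u)\in J$.
So the set $\Sigma\subset J$ where $\cE_1$ or $\cE_{-1}$ is equivalent to an effective divisor is closed.

Let $Z$ be a component of the divisor of $q$.
A prime divisor pulled back from one factor of $J$ is invariant under the reflection of the other factor.
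By (\ref{eq:refl}), $q$ has order zero along it.
So $Z$ is not such a pull-back, and at a generic point of $Z$ the $x_i$ are finite, distinct and different from the branch points, as are the $\wt x_i$.
There $\tau_{\pm1}$ are holomorphic, so $\tau_l=0$ for $l=1$ or $l=-1$.
Hence a non-trivial combination of $\mm_{l+1-g},\ldots,\mm_{l+g-1}$ vanishes at all points of $C$ over the $e_j$.
By (\ref{eq:mi}) it is a non-zero function on $C$ with divisor at least $-\cE_l$.
Therefore $Z\subset\Sigma$.
Since $J$ is smooth, $q$ is holomorphic and non-zero outside $\Sigma$.

We now show that $T\cap\Sigma=\emptyset$ by the usual parity count on real ovals (cf.\ \cite[Chapter VI]{Fay}).
The Abelian integrals along the unbounded oval of $X$ generate the group $\RR^g$, and the same holds for $\wt X$.
So, at a point of $T$, we may replace $\cD$ and $\wt\cD$ by equivalent conjugation-invariant divisors with the following parities.
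On each bounded oval, $\cD$ has even degree and $\wt\cD$ has odd degree.
On the unbounded ovals, their degrees are congruent to $g$ and $0$ modulo $2$.
The curve $C$ has $2g+2$ ovals, of three kinds.
\begin{itemize}
\item Over $[e_{2i-1},e_{2i}]$, $1\le i<g$, there are two ovals, distinguished by the sign of $w$.
Each maps isomorphically onto an oval of $X$ and onto an oval of $\wt X$.
The degree of $\cE_l$ on it is congruent to $0-2+1$.
\item The same description holds over $[e_{2g-1},\infty]$.
There the degree is congruent to $g-1+0+(g-1\pm l)$.
\item Over $[c_1,c_2]$ there are two ovals, distinguished by the sign of $y$.
Each maps isomorphically onto an oval of $\wt X$ and is invariant under the involution of $\pi$.
So the pull-back by $\pi$ contributes an even number, and $\wt\pi^*\wt\cD$ an odd number.
\end{itemize}
Thus $\cE_l$ has odd degree on every oval.
If its Riemann-Roch space were non-zero, it would contain a non-zero real function.
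The divisor of a real function has even degree on every oval.
We would obtain an effective divisor of degree $2g$ meeting $2g+2$ disjoint ovals, which is impossible.

Finally, $q$ is a rational function on $J$ defined over $\RR$, so it is real on $T$.
The remaining claims follow from the compactness of $T$ and Theorem \ref{th:KN}.

(2): A real M\"obius transformation moves the roots to $\pm\zeta_1,\pm\zeta_2$ in such a way that the quartic is positive at $0$ and $\infty$.
It then reads $\frac14(h_4\zeta^4+h_2\zeta^2+h_0)$ with $h_0,h_4>0$ and $h_2<-2\sqrt{h_0h_4}$.
Rescaling $\zeta$ multiplies $h_0$ and $h_4$ by reciprocal positive factors.
So we may assume $h_0>h_4$ and $h_0+h_2+h_4\ge0$.
The quartic is now (\ref{eq:hzeta}) with $\beta=\sqrt{h_0}$, $\wt\beta=\sqrt{h_4}$ and $\delta=\sqrt{h_0+h_2+h_4}$.
Since $0\le\delta<\beta-\wt\beta$, we have $b_1<c_1<c_2<b_2$.
\end{proof}

Proper analytic subsets meet the real parameters in sets of measure zero.
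So Proposition \ref{pr:phases} applies to these real solutions for almost all $(e_j)$ in (\ref{eq:order}).

\section{Discussion}\label{sec6}

Theorem \ref{th:KN} shows that the link between the $\al$ functions and the KN equation does not depend on the degeneracy of the equation.
The four branch points which the two curves do not share determine the equation.
The shared branch points and the point $(u,\wt u)$ determine the solution.
Remark \ref{rmk:prym} and Theorem \ref{th:add} give a common framework of the kind asked for in \cite{Mat26}: the $\al_{12}$ solution is the member of the family for which the elliptic curve splits into two rational curves.

We mention three limits of these results.
First, we treat only those double coverings of $E$ which have an additional involution, and we make no claim about the general solutions of \cite{Nov99}.
Second, the solutions in Theorem \ref{th:real} are bounded and quasi-periodic, so $q_s$ has zeros, at which the singularity of (\ref{eq:KN}) is removable.
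We have not determined whether other real forms give solutions with $q_s$ nowhere zero.
Third, the KN equation is the spin-zero case of the fully anisotropic Landau-Lifshitz system (see \cite{NZZ} and the references there), and we do not know whether that system has solutions of the form (\ref{eq:qintro}).

\appendix

\section{The cases of genus one and two}\label{sec:g1}

Let $g=\wt g=1$ and $R=x$, and let both curves be smooth.
Put $v=\partial\log\al_{e_1}=y_1/x_1$, and define $\wt v$ likewise.
Then $q=(v+\wt v)/(v-\wt v)$ and $\zeta=v/\wt v$.
In Jacobi's notation, with the squared moduli $b_2/b_1$ and $c_2/c_1$ in the two factors,
$$
\zeta=\frac{\sqrt{b_1}}{\sqrt{c_1}}\cdot
\frac{\cn\,\dn}{\sn}\bigl(\sqrt{b_1}\,u\bigr)\cdot
\frac{\sn}{\cn\,\dn}\bigl(\sqrt{c_1}\,\wt u\bigr).
$$
With $a=b_1+b_2$ and $\wt a=c_1+c_2$, the flows of Theorem \ref{th:KN} are
$$
u=\frac s2+\frac{a-3\wt a}{4}\,t+u^0,\qquad
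\wt u=\frac s2+\frac{\wt a-3a}{4}\,t+\wt u^0 .
$$

This case can be verified without Sections \ref{sec3} and \ref{sec4}.
Let a dot denote $2\partial_s$, and put $\hat v=\wt\beta/\wt v$ and $Z=v\hat v=\wt\beta\zeta$.
Then
$$
\dot v^2=v^4+2av^2+\beta^2,\qquad
\dot{\hat v}^2=\hat v^4+2\wt a\hat v^2+\wt\beta^2 .
$$
With $M=v^2+\hat v^2+a+\wt a$ we find
$$
\ddot Z=2MZ+2\dot v\dot{\hat v},\qquad
8Z_t-\dddot Z=-6M\dot Z+6\delta(\dot v\hat v-v\dot{\hat v}).
$$
Therefore
\begin{align*}
\tfrac16(8Z_t-\dddot Z)\dot Z+\tfrac14\ddot Z^2
&=\bigl(\dot v^2-(M+\delta)v^2\bigr)\bigl(\dot{\hat v}^2-(M-\delta)\hat v^2\bigr)+\delta^2Z^2\\
&=(\beta^2-Z^2)(\wt\beta^2-Z^2)+\delta^2Z^2 ,
\end{align*}
which is the KN equation for $\zeta$ with the quartic (\ref{eq:hzeta}).

For $g=\wt g=2$ and $j=1,2,3$, put
$$
v_j=\partial\log\al_{e_j}=\frac1{x_1-x_2}\Bigl(\frac{y_1}{x_1-e_j}-\frac{y_2}{x_2-e_j}\Bigr),
$$
and define $\wt v_j$ likewise.
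Since $\partial^2\al_{e_j}=(e_j+U)\al_{e_j}$, column operations reduce (\ref{eq:qintro}) to the four-phase solution
$$
q=-\frac{\det\bigl(1,\ v_j+\wt v_j,\ e_j+v_j\wt v_j\bigr)_{j=1,2,3}}
{\det\bigl(1,\ v_j-\wt v_j,\ e_j-v_j\wt v_j\bigr)_{j=1,2,3}} .
$$

\end{document}
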